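# The sharp growth condition and optimal bounds for Fokker–Planck equations with superlinear drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu+\operatorname{div}(b\,u\,g(|u|))=\Delta u$ on $\mathbb R^d$ with $g$ nondecreasing. For $b\in L^\infty_tL^{p,\infty}_x$, Leccese proved global existence when $g(s)=s^m$ and $m\le k:=\frac1d-\frac1p$. We show that the critical power is not the true threshold: global existence holds for all drifts and data if and only if $\int_0^\infty(1+g^{1/k})^{-1}ds=\infty$. This follows from a two-sided estimate for the largest height a solution can reach, valid in a much larger Morrey class of drifts. For the critical power we obtain an $L^1$–$L^\infty$ smoothing estimate with the optimal, exponential, dependence on the mass. We also prove well-posedness for all finite measures, two-sided Gaussian bounds, and convergence to the source-type solution.

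## 1. Introduction

Consider

$$\partial_tu+\operatorname{div}\big(b(t,x)f(u)\big)=\Delta u\quad\text{in }(0,\infty)\times\mathbb R^d,\qquad u(0)=u_0. \tag{1}$$

### Previous results

The following results concern powers, $f(u)=u^{1+m}$.

* For $d=1$, Guidolin, Schütz, Ziebell and Zingano [5] treated subcritical powers and bounded drifts. Bianchini and Leccese [2] found the threshold $m=1-\frac1p$ for $b\in L^\infty_tL^{p,\infty}_x$.
* Buccheri, Farroni and Zecca [3, Theorem 1.1] treated $m=\frac1d-\frac1p$ on bounded domains, with $d\ge3$, measurable diffusion coefficients and $b\in L^\infty_tL^p_x$. They proved well-posedness for integrable data, and smoothing estimates whose constants depend on the time horizon and on $b$.
* Leccese [7] treated $\mathbb R^d$ with $b\in L^\infty_tL^{p,\infty}_x$, $p>d\ge2$ and $0\le u_0\in L^1\cap L^\infty$. His main theorem gives global existence for $m\le k=\frac1d-\frac1p$. He also gives blow-up examples for $m>k$.

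For $m=k$, the bound in the main theorem of [7] is a tower of exponentials of height about $\|b\|^{1/k}\|u_0\|_1$. That paper also proves decay $O(t^{-d/2})$, with an unquantified constant depending on $\|u_0\|_\infty$. To my knowledge, these are the best results on $\mathbb R^d$ under a size condition on $b$ alone. For constant $b$, self-similar asymptotics are classical (Escobedo and Zuazua [4]).

### Setting

Fix $d\ge1$ and $0<\alpha\le1$, and put
$$k=\alpha/d.$$
Unless stated otherwise, the constants $c,C>0$ depend only on $d$ and $\alpha$. For a measurable field $h$, extended by zero outside its time interval, let

$$[h]=\sup_{t,x,\;r>0}\ r^{-d-1-\alpha}\int_t^{t+r^2}\!\!\int_{|y-x|<r}|h|\,dy\,ds .$$

Our only assumption on the drift is $[b]<\infty$. By Hölder's inequality,

$$[b]\le C\|b\|_{L^{q,\infty}_tL^{p,\infty}_x}\qquad\text{whenever}\quad \frac dp+\frac2q=1-\alpha. \tag{2}$$

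The case $q=\infty$ is that of [7], and then $k=\frac1d-\frac1p$. Drifts controlled only locally in time are covered by considering $b1_{\{t<T\}}$.

The class $[b]<\infty$ contains every translation-invariant normed space that embeds continuously in $L^1_{\rm loc}$ and has the critical scaling $b\mapsto\lambda^{1-\alpha}b(\lambda^2t,\lambda x)$. For instance, it contains $|x_1|^{\alpha-1}e_1$, which is not in $L^2_{\rm loc}$ when $\alpha\le\frac12$.

We assume that
$$f(u)=u\,g(|u|)$$
is locally Lipschitz, with $g:[0,\infty)\to[0,\infty)$ continuous and nondecreasing. Solutions are bounded mild solutions, as in [7] (see §2), and they may change sign. The maximal existence time is $T_*$.

### New results

Given $A,M,B>0$, define

$$\Lambda=B^{1/k}M,\qquad J(U)=\int_0^U\frac{ds}{A+\Lambda\,g(s)^{1/k}}\qquad(0\le U\le\infty).$$

**Theorem 1 (maximal height).** There are $c,C>0$, depending only on $d,\alpha$ and not on $g$, with the following properties.

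(a) If $[b]\le B$, $\|u_0\|_1\le M$ and $\|u_0\|_\infty\le A$, then
$$J\Big(\sup_{t<T_*}\|u(t)\|_\infty\Big)\le C.$$
In particular, if $J(\infty)>C$, then $u$ is global and uniformly bounded.

(b) For all $A,M,B$ there are $b$ and $u_0\ge0$ as in (a), and $T<\infty$, such that either $T_*\le T$ or
$$J\Big(\sup_{t\le T}\|u(t)\|_\infty\Big)\ge c.$$
In particular, if $J(\infty)\le c$, this solution blows up in finite time. The drift can be chosen autonomous and in $L^{d/(1-\alpha),\infty}$. Alternatively, it can be chosen in all the spaces $L^{q,\infty}_tL^p_x$ with $p,q$ as in (2).

**Corollary (sharp growth condition).** All solutions with $[b]<\infty$ and $u_0\in L^1\cap L^\infty$ are global if and only if

$$\int_0^\infty\frac{ds}{1+g(s)^{1/k}}=\infty. \tag{3}$$

The same equivalence holds when $b$ ranges over any one of the spaces $L^{q,\infty}_tL^{p,\infty}_x$ or $L^{q,\infty}_tL^p_x$ with $p,q$ as in (2). If (3) fails, blow-up occurs with arbitrarily small mass and drift.

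*Proof.* Condition (3) means $J(\infty)=\infty$. If it fails, then $J(\infty)\to0$ as $A\to\infty$, for any fixed $M,B$. ∎

For example, with $f(u)=|u|^ku\log^\sigma(e+|u|)$ and $\sigma\ge0$, global existence always holds exactly when $\sigma\le k$. The case $g(s)=s^m$ recovers the threshold of [7].

**Theorem 2 (optimal smoothing).** Let $f(u)=|u|^ku$. Under the assumptions of Theorem 1(a), for all $t>0$,

$$\|u(t)\|_\infty\le\frac{e^{C\Lambda}-1}{\Lambda}\,\min\{A,\ Mt^{-d/2}\}. \tag{4}$$

For every $M,B$, each of the two bounds in (4) fails if $C$ is replaced by a sufficiently small $c(d,\alpha)>0$, even for autonomous $b\in L^{d/(1-\alpha),\infty}$.

Let $\mu$ be a finite signed measure, with total variation $\|\mu\|$. A *solution with initial measure $\mu$* is a function that is a solution on every $[s,T]\subset(0,\infty)$, is bounded in $L^1$ uniformly in time, and satisfies $\int\zeta u(t)\to\int\zeta\,d\mu$ as $t\to0$ for all $\zeta\in C_0(\mathbb R^d)$. Write $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$.

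**Theorem 3 (measure data).** Let $f(u)=|u|^ku$ and $[b]\le B$. Every finite signed measure is the initial measure of exactly one solution.

Let $u,\tilde u$ have initial measures $\mu,\tilde\mu$ of total variation at most $M$. There are $N\ge1$ and $\gamma\in(0,1)$, depending only on $d,\alpha,\Lambda$, such that for all $t>0$:

1. $\|u(t)\|_\infty\le B^{-1/k}(e^{C\Lambda}-1)t^{-d/2}$ and $\|u(t)-\tilde u(t)\|_1\le\|\mu-\tilde\mu\|$.
2. If $\mu\ge\tilde\mu$, then $N^{-1}G_{t/N}*(\mu-\tilde\mu)\le u(t)-\tilde u(t)\le N\,G_{Nt}*(\mu-\tilde\mu)$.
3. If $\mu(\mathbb R^d)=\tilde\mu(\mathbb R^d)$, then
$$\|u(t)-\tilde u(t)\|_1+t^{d/2}\|u(t)-\tilde u(t)\|_\infty\le N\int\min\Big\{1,\frac{|y|}{\sqrt t}\Big\}^\gamma d|\mu-\tilde\mu|(y).$$

Thus, as $t\to\infty$, every solution approaches the one starting from $\mu(\mathbb R^d)\delta_0$. If $b$ is invariant under the critical scaling, that solution is self-similar by uniqueness.

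The upper bound also holds for rough diffusion coefficients.

**Theorem 4.** Let $p>d\ge2$ and $k=\frac1d-\frac1p$. Let $\Omega\subset\mathbb R^d$ be open, and let $\mathsf a(t,x)$ be a bounded measurable matrix with $\mathsf a\xi\cdot\xi\ge|\xi|^2$. Suppose that $u\in L^2(0,T;H^1_0(\Omega))$ is bounded and solves weakly
$$\partial_tu+\operatorname{div}F=\operatorname{div}(\mathsf a\nabla u),\qquad F\in L^2,\quad |F|\le|b|\,|u|\,g(|u|).$$
If $\|b(t)\|_{p,\infty}\le B$ and $\|u(t)\|_1\le M$ for all $t$, and $\|u(0)\|_\infty\le A$, then $J(\|u\|_\infty)\le C(d,p)$.

This applies to the approximating solutions used in [3]. For bounded data it gives an $L^\infty$ bound independent of $T$ and $\Omega$.

### Method

The idea of estimating differences of ordered solutions comes from [7]. We make these differences infinitesimal and estimate them directly in $L^\infty$. This yields a differential inequality whose independent variable is the *mass*, and (3) is its Osgood condition. A shrinking test function gives the matching lower bound. Theorem 4 has an independent proof, by reduction to an elliptic level-set inequality.

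The linear tools adapt known ideas: Gaussian bounds for Kato-class drifts (Zhang [9]), chaining (Aronson [1]), and the Hairer–Mattingly proof of Harris' theorem [6]. We prove the versions we need.

## 2. Linear estimates

Put $K(\tau,z)=(\sqrt\tau+|z|)^{-d-1}$, so that $|\nabla G_\tau(z)|\le CK(\tau,z)$. Define

$$\mathcal D_sh(t,x)=\int_s^t\!\!\int\nabla G_{t-\tau}(x-y)\cdot h(\tau,y)\,dy\,d\tau .$$

**Lemma 1.** For either sign,

$$\int_0^{r^2}\!\!\int K(\tau,z)\,|h(t\pm\tau,x+z)|\,dz\,d\tau\le C[h]r^\alpha. \tag{5}$$

Hence $|\mathcal D_sh(t,x)|\le C[h](t-s)^{\alpha/2}$. If $[h]<\infty$, then $\mathcal D_sh$ is continuous. If $h_n\to h$ in $L^1_{\rm loc}$ and $\sup_n[h_n]<\infty$, then $\mathcal D_sh_n\to\mathcal D_sh$ pointwise.

*Proof.* Let $j\ge0$. The region $2^{-j-1}r\le\max(\sqrt\tau,|z|)<2^{-j}r$ contributes at most $C[h](2^{-j}r)^\alpha$. The region $\tau<r^2$, $2^jr\le|z|<2^{j+1}r$ is covered by $C2^{jd}$ cylinders of radius $r$, so it contributes at most $C[h]2^{-j}r^\alpha$. Summing gives (5).

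Both series converge geometrically. So, up to an arbitrarily small error, uniform for bounded $[h]$ and $t-s$, the kernel of $\mathcal D_s$ can be replaced by a continuous compactly supported one. The last two claims follow. ∎

A *solution* of (1) on $[s,T]$ is a bounded function satisfying
$$u(t)=G_{t-s}*u(s)-\mathcal D_s(bf(u))(t).$$
By Lemma 1 and the contraction principle, each bounded datum has a unique maximal solution, and $\|u(t)\|_\infty\to\infty$ as $t\to T_*$ if $T_*<\infty$. Solutions satisfy the usual weak formulation. Conversely, a bounded continuous distributional solution is a solution, by uniqueness of bounded solutions of the heat equation.

For $[V]<\infty$, let $P_{t,s}$ be the solution operator of

$$\partial_tw+\operatorname{div}(Vw)=\Delta w. \tag{6}$$

It depends only on the restriction of $V$ to $(s,t)$. Statements about kernels are understood almost everywhere.

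**Lemma 2.** The operator $P_{t,s}$ has a kernel $\Gamma_{t,s}(x,y)\ge0$ with $\int\Gamma_{t,s}(x,y)\,dx=1$. Put $\tau=t-s$. There is $\varepsilon_0(d,\alpha)>0$ such that, if $[V]\tau^{\alpha/2}\le\varepsilon_0$, then

$$\Gamma_{t,s}(x,y)\le CG_{2\tau}(x-y),\qquad \Gamma_{t,s}(x,y)\ge c\,\tau^{-d/2}\ \text{ for }|x-y|^2\le\tau. \tag{7}$$

For all $\tau>0$,

$$\|P_{t,s}\phi\|_\infty\le C\min\{\|\phi\|_\infty,\ \tau^{-d/2}\|\phi\|_1\}+C[V]^{1/k}\|\phi\|_1. \tag{8}$$

*Proof.* We first show

$$|\nabla G_\sigma(z)|\,G_{2\sigma'}(z')\le C\,G_{2(\sigma+\sigma')}(z+z')\,\big(K(\sigma,z)+K(\sigma',z')\big). \tag{9}$$

The left side is at most $C\sigma^{-(d+1)/2}(\sigma')^{-d/2}e^{-Q}$, where $Q=\frac{|z|^2}{6\sigma}+\frac{|z'|^2}{8\sigma'}$. By Cauchy–Schwarz,

$$Q\ge\frac{|z|^2}{24\sigma}+\frac{|z+z'|^2}{8(\sigma+\sigma')},\qquad Q\ge\frac{|z'|^2}{40\sigma'}+\frac{|z+z'|^2}{6\sigma+10\sigma'}.$$

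The first inequality gives (9) when $\sigma\le\sigma'$. The second gives it when $\sigma'\le\sigma$, because then $6\sigma+10\sigma'\le8(\sigma+\sigma')$ and $\sigma^{-1/2}\le(\sigma')^{-1/2}$.

Assume $[V]\tau^{\alpha/2}\le\varepsilon_0$, and let $\mathcal Lw=-\mathcal D_s(Vw)$ on the time interval $(s,t]$. By (5), $\mathcal L$ has norm at most $C\varepsilon_0$ on bounded functions. By (5) and (9), the same holds for the norm $\sup|w(t',x)|/G_{2(t'-s)}(x-y)$, for each fixed $y$.

For small $\varepsilon_0$, the Neumann series $\sum_{n\ge0}\mathcal L^n$ applied to the heat kernel therefore converges. It gives the kernel of $P_{t,s}$, and
$$|\Gamma_{t,s}(x,y)-G_\tau(x-y)|\le\tfrac12G_{2\tau}(x-y).$$
This implies (7), since $G_\tau\le2^{d/2}G_{2\tau}$ everywhere and $G_\tau(z)\ge G_{2\tau}(z)$ for $|z|^2\le\tau$. The terms with $n\ge1$ have zero integral in $x$, by Fubini and $\int\nabla G=0$. So the kernel has mass one.

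For positivity, let $V_j$ be space-time mollifications of $V$. They are bounded with bounded derivatives, and $[V_j]\le[V]$. For $0\le\phi\in C_c^\infty$, the solutions with drift $V_j$ are nonnegative by the classical maximum principle. By Lemma 1 and induction, each term of their Neumann series converges pointwise to the corresponding term for $V$. The series converge uniformly in $j$, so $P_{t,s}\phi\ge0$.

On longer intervals the kernel is obtained by composition. In particular, $P_{t,s}$ is an $L^1$ contraction.

If $[V]\tau^{\alpha/2}\le\varepsilon_0$, then (8) follows from (7). Otherwise put $\tau_0=(\varepsilon_0/[V])^{2/\alpha}<\tau$, and use $L^1$ contraction up to time $t-\tau_0$ and (7) afterwards. This gives the bound $C\tau_0^{-d/2}\|\phi\|_1\le C[V]^{1/k}\|\phi\|_1$. ∎

The difference of two solutions $u,v$ of (1) solves (6) with

$$V=b\,\frac{f(u)-f(v)}{u-v}\,1_{\{u\ne v\}}. \tag{10}$$

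Lemma 2 therefore gives the comparison principle, $L^1$ contraction and conservation of mass for (1).

## 3. Proof of Theorem 1

### The upper bound

Let $u$ be a solution on $[0,T]$. We first pass to a nonlinearity whose derivative is controlled by $g$. Set
$$\tilde f(s)=\operatorname{sgn}(s)\int_{|s|}^{2|s|}g(\sigma)\,d\sigma .$$
This function is odd and $C^1$, and
$$|\tilde f|\ge|f|,\qquad0\le\tilde f'(s)\le2g(2|s|).$$
Put $\tilde b=b\,f(u)/\tilde f(u)$ where $t\le T$ and $\tilde f(u)\ne0$, and $\tilde b=0$ elsewhere. Then $[\tilde b]\le B$, and $u$ solves (1) with $(\tilde b,\tilde f)$ in place of $(b,f)$.

Keep $\tilde b$ fixed. For $0\le\theta\le1$, let $v_\theta$ solve this new equation with datum $\theta|u_0|$. Let $T_1$ be the maximal time of $v_1$. By comparison, $v_\theta$ is nonnegative, is nondecreasing in $\theta$, and exists on $[0,T_1)$. Also $|u|\le v_1$ as long as both are defined.

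Fix $T'<T_1$ and set
$$S(\theta)=\sup_{t\le T'}\|v_\theta(t)\|_\infty,\qquad S(0)=0 .$$
For $\theta<\theta'$, the difference $v_{\theta'}-v_\theta$ solves (6) with datum $(\theta'-\theta)|u_0|$ and with $[V]\le2Bg(2S(\theta'))$. By (8),

$$0\le S(\theta')-S(\theta)\le C(\theta'-\theta)\Big(A+\Lambda\,g\big(2S(\theta')\big)^{1/k}\Big).$$

Since $S(1)<\infty$, the function $S$ is Lipschitz. Letting $\theta'\to\theta$ gives $\frac d{d\theta}J(2S(\theta))\le2C$ almost everywhere. Hence $J(2S(1))\le2C$.

If $T_1>T$, take $T'=T$. If $T_1\le T$, let $T'\to T_1$, which gives $J(\infty)\le2C$. In both cases $J(\sup_{t\le T}\|u(t)\|_\infty)\le2C$. Letting $T\to T_*$ proves (a).

### The lower bound

**Lemma 3.** Let $T,\beta>0$ and $R=R(t)=\sqrt{T-t}$. Suppose that $[b]<\infty$ and

$$-b(t,x)\cdot\frac x{|x|}\ge\beta R^{\alpha-1}\qquad\text{for }0<t<T,\quad R\le|x|\le2R. \tag{11}$$

If $u$ is a solution on $[0,T]$ with $0\le u\le U<\infty$, then

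$$\int_{|x|<\sqrt T}u_0\,dx\le C\int_0^U\min\big\{T^{d/2},(\beta g(s))^{-1/k}\big\}\,ds. \tag{12}$$

*Proof.* Let $\omega(\rho)=((\rho-1)(2-\rho))_+$ and $\chi(\rho)=c_0\int_\rho^\infty\omega^{1+1/k}$, where $c_0$ is chosen so that $\chi=1$ on $[0,1]$. Then $\chi\in C^2$ and $\chi=0$ on $[2,\infty)$.

Put $\rho=|x|/R$ and $\psi(t,x)=\chi(\rho)$. For some $C_0=C_0(d,\alpha)$,

$$\partial_t\psi+\Delta\psi=R^{-2}\Big(\chi''+\Big(\frac{d-1}\rho+\frac\rho2\Big)\chi'\Big)\ge-c_0C_0R^{-2}\omega^{1/k}.$$

By (11), $b\cdot\nabla\psi\ge c_0\beta R^{\alpha-2}\omega^{1+1/k}$. The weak formulation gives, for almost every $t<T$,

$$-\frac d{dt}\int u\psi\le c_0R^{-2}\int\omega^{1/k}\,u\,\big(C_0-\beta R^\alpha\omega\,g(u)\big)\,dx .$$

Since $g$ is nondecreasing and $0\le u\le U$,

$$u\,\big(C_0-\beta R^\alpha\omega g(u)\big)\le C_0\int_0^U1_{\{\beta R^\alpha\omega g(s)<C_0\}}\,ds .$$

Moreover $\int u\psi\le CUR^d\to0$ as $t\to T$. Integrate in time and substitute $x=Ry$, $|dt|=2R\,dR$. Writing $\omega=\omega(|y|)$, we obtain

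$$\begin{aligned}\int u_0\psi(0)&\le C\int_0^U\!\int_{1<|y|<2}\omega^{1/k}\int_0^{\sqrt T}R^{d-1}1_{\{\beta R^\alpha\omega g(s)<C_0\}}\,dR\,dy\,ds\\&\le C\int_0^U\!\int_{1<|y|<2}\omega^{1/k}\min\big\{T^{d/2},(\beta\omega g(s))^{-1/k}\big\}\,dy\,ds .\end{aligned}$$

As $\omega\le1$, this gives (12). ∎

Fix $Z\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $Z(y)=-y$ for $|y|\le2$. Both

$$b_1=-2\beta\,x|x|^{\alpha-2}1_{\{|x|\le2\sqrt T\}}\qquad\text{and}\qquad b_2=\beta R^{\alpha-1}Z(x/R)\,1_{\{t<T\}}$$

satisfy (11). The first has $L^{d/(1-\alpha),\infty}$ norm at most $C\beta$. The second satisfies $\|b_2(t)\|_p\le C\beta(T-t)^{-1/q}$ for all $p,q$ in (2). So we can take $\beta=cB$ with $[b_i]\le B$.

Let $u_0=A1_{\{|x|<\sqrt T\}}$, with $T$ chosen so that $\|u_0\|_1=M$. Then $T^{d/2}\le CM/A$, and the integrand in (12) is at most $CM/(A+\Lambda g(s)^{1/k})$. If $T_*>T$, then (12) gives $M\le CMJ(U)$ for $U=\sup_{t\le T}\|u(t)\|_\infty$. This proves (b). ∎

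## 4. Proof of Theorem 2

Here $J(U)=\Lambda^{-1}\log(1+\Lambda U/A)$. So Theorem 1 gives global existence, the bound in (4) involving $A$, and its optimality.

For the other bound, let $v_\theta$ solve (1) with datum $\theta|u_0|$. Fix $T$ and set
$$S(\theta)=\sup_{0<t\le T}t^{d/2}\|v_\theta(t)\|_\infty .$$
For $\theta<\theta'$, the difference $w=v_{\theta'}-v_\theta$ has $L^1$ norm at most $(\theta'-\theta)M$. On $[t/2,t]$, its drift (10) satisfies $[V]^{1/k}\le CB^{1/k}t^{-d/2}S(\theta')$. Applying (8) on this interval gives

$$0\le S(\theta')-S(\theta)\le C(\theta'-\theta)\big(M+\Lambda S(\theta')\big).$$

Hence $S$ is Lipschitz, $S'\le C(M+\Lambda S)$, and $S(1)\le M(e^{C\Lambda}-1)/\Lambda$. Since $|u|\le v_1$ and $T$ is arbitrary, (4) follows.

For optimality, take $b=-\beta x|x|^{\alpha-2}$, with $\beta=cB$ small enough that $[b]\le B$. For $H>0$ define

$$v(y)=e^{-|y|^2/4}\Big(H^{-k}+k\beta\int_0^{|y|}e^{-k\sigma^2/4}\sigma^{\alpha-1}\,d\sigma\Big)^{-1/k}.$$

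This function is continuous, lies in $W^{1,1}_{\rm loc}$, and satisfies $\nabla v+\frac y2v=b\,v^{1+k}$. Therefore
$$u(t,x)=(1+t)^{-d/2}\,v\big(x/\sqrt{1+t}\big)$$
solves (1), and $t^{d/2}\|u(t)\|_\infty\to H$ as $t\to\infty$.

Since $\alpha/k=d$, the function $v$ is comparable to $e^{-|y|^2/4}\big(H^{-1}+B^{1/k}\min(|y|,1)^d\big)^{-1}$. Integration gives

$$cB^{-1/k}\log(1+B^{1/k}H)\le\|v\|_1\le CB^{-1/k}\log(1+B^{1/k}H).$$

By continuity we can choose $H$ with $\|v\|_1=M$. Then $H\ge M(e^{\Lambda/C}-1)/\Lambda$. ∎

## 5. Proof of Theorem 3

By (4), the drift (10) is bounded by a multiple of $t^{-\alpha/2}|b|$. This singularity at $t=0$ is scale invariant and need not be small. The next lemma handles it.

**Lemma 4.** Suppose $[t^{\alpha/2}V]\le\kappa$. There are $N\ge1$ and $\gamma\in(0,1)$, depending only on $d,\alpha,\kappa$, and probability densities $p_t(\cdot,y)$ for $t>0$ and $y\in\mathbb R^d$, such that

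$$N^{-1}G_{t/N}(\cdot-y)\le p_t(\cdot,y)\le NG_{Nt}(\cdot-y), \tag{13}$$

$$\|p_t(\cdot,y)-p_t(\cdot,y')\|_1\le N\big(|y-y'|/\sqrt t\big)^\gamma. \tag{14}$$

Every solution $w$ of (6) with initial measure $\sigma$ satisfies

$$w(t)=\int p_t(\cdot,y)\,d\sigma(y). \tag{15}$$

*Proof.* In this proof constants may also depend on $\kappa$. The kernels $\Gamma_{t,s}$ exist for $0<s<t$. Choose $\eta\in(0,\frac12]$ with $\kappa\eta^{\alpha/2}\le\varepsilon_0$. Call $[s,t]$ *short* if $t-s\le\eta s$. Then (7) holds on short intervals.

*Step 1: moments.* On a short interval of length $\tau$, (7) and the unit mass give $\int|x-y|\,\Gamma\,dx\le C\sqrt\tau$ and, for $\xi\in\mathbb R^d$,

$$\int e^{\xi\cdot(x-y)}\Gamma\,dx\le1+\int|\xi||x-y|e^{|\xi||x-y|}\,\Gamma\,dx\le e^{C|\xi|\sqrt\tau+C|\xi|^2\tau}.$$

Cut an arbitrary interval $[s,t]$ at the points $t(1+\eta)^{-j}$. The pieces are short, and their lengths satisfy $\sum\sqrt{\tau_j}\le C\sqrt t$. Composing the kernels gives, uniformly in $s$,

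$$\int|x-y|\,\Gamma_{t,s}\,dx\le C_1\sqrt t,\qquad\int e^{\xi\cdot(x-y)}\,\Gamma_{t,s}\,dx\le Ce^{Ct|\xi|^2}. \tag{16}$$

*Step 2: $\Gamma_{t,s}$ satisfies the bounds (13) for $s\le t/2$.* Let $t'=t/(1+\eta)$. By (7),
$$\Gamma_{t,t'}(x,z)\le Ct^{-d/2}e^{-\xi\cdot(x-z)+2t|\xi|^2}.$$
Composing with $\Gamma_{t',s}$ and using (16) gives $\Gamma_{t,s}(x,y)\le Ct^{-d/2}e^{-\xi\cdot(x-y)+Ct|\xi|^2}$. Optimizing in $\xi$ gives the upper bound.

For the lower bound, divide $[t/2,t]$ into $n=\lceil\eta^{-1}+18|x-z|^2/t\rceil$ short intervals of length $\tau=t/(2n)$. Divide the segment from $z$ to $x$ into $n$ equal parts, each of length at most $\sqrt\tau/3$. In the composition, restrict the intermediate variables to the balls of radius $\sqrt\tau/3$ around the division points. By (7),

$$\Gamma_{t,t/2}(x,z)\ge c^n\tau^{-d/2}\ge c\,t^{-d/2}e^{-C|x-z|^2/t}.$$

For $s<t/2$, (16) shows that at least half the mass of $\Gamma_{t/2,s}(\cdot,y)$ lies within distance $2C_1\sqrt t$ of $y$. One more composition gives the lower bound.

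*Step 3: decay for data of mean zero.* We claim that if $\int\phi=0$, $y\in\mathbb R^d$ and $0<s\le t$, then

$$\|P_{t,s}\phi\|_1\le C\Big(\frac st\Big)^{\gamma/2}\int\Big(1+\frac{|z-y|}{\sqrt s}\Big)|\phi(z)|\,dz. \tag{17}$$

For $r\ge s$ put
$$w(r)=P_{r,s}\phi,\qquad a(r)=\|w(r)\|_1,\qquad m(r)=r^{-1/2}\int|z-y||w(r,z)|\,dz.$$
By (16),
$$m(4r)\le\tfrac12m(r)+C_1a(r).$$

Let $L=16C_1$, and let $\pi$ be the uniform probability density on $\{|x-y|<\sqrt r\}$. By Step 2, there is $\delta\in(0,1)$, independent of $r$ and $y$, such that $\Gamma_{4r,r}(\cdot,z)\ge\delta\pi$ for $|z-y|\le L\sqrt r$.

Each of $w^\pm(r)$ has mass at least $a(r)/2-m(r)/L$ in the ball $|z-y|\le L\sqrt r$. So both $P_{4r,r}w^\pm(r)$ dominate $\delta\,(a(r)/2-m(r)/L)_+\,\pi$. Cancelling this common part gives
$$a(4r)\le(1-\delta)a(r)+2\delta m(r)/L .$$
With $\lambda=\delta/(2C_1)$, the two inequalities combine to
$$a(4r)+\lambda m(4r)\le(1-\tfrac\delta2)\,a(r)+\tfrac34\lambda\,m(r).$$
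Iteration and $L^1$ contraction prove (17), with $2^{-\gamma}=\max\{1-\frac\delta2,\frac34\}$.

*Step 4: the limit $s\to0$.* Fix $t$ and let $s_n=4^{-n}t$. For $n,n'>j\ge0$, apply (17) from time $s_j$ to
$$\phi=\Gamma_{s_j,s_n}(\cdot,y)-\Gamma_{s_j,s_{n'}}(\cdot,y').$$
Using (16), we get, for all $y,y'$ outside a single null set,

$$\|\Gamma_{t,s_n}(\cdot,y)-\Gamma_{t,s_{n'}}(\cdot,y')\|_1\le C2^{-j\gamma}\big(1+2^j|y-y'|/\sqrt t\big).$$

Taking $y=y'$ shows that $\Gamma_{t,s_n}(\cdot,y)$ converges in $L^1$, uniformly in $y$, to a probability density $p_t(\cdot,y)$. Letting $n,n'\to\infty$ and choosing $2^{-j}$ comparable to $\min\{1,|y-y'|/\sqrt t\}$ gives (14). So $p_t$ extends continuously to all $y$, and Step 2 gives (13).

Finally, $w(t)=P_{t,s_n}w(s_n)$ and $w(s_n)$ is bounded in $L^1$. Hence, for $\zeta\in C_c$,
$$\int\zeta\,w(t)=\lim_{n\to\infty}\int\Big(\int\zeta(x)p_t(x,y)\,dx\Big)w(s_n,y)\,dy .$$
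By (13) and (14), the inner integral belongs to $C_0$ as a function of $y$. This proves (15). ∎

**Estimates and uniqueness.** Let $u$ have initial measure $\mu$. Apply Theorem 2 from time $s$, with the mass bound $\sup_t\|u(t)\|_1$, and let $s\to0$. This shows that $t^{d/2}\|u(t)\|_\infty$ is bounded.

Since $dk=\alpha$, Lemma 4 applies with $V=b|u|^k$, and (15) gives $\|u(t)\|_1\le\|\mu\|\le M$. Applying Theorem 2 again gives the first bound in assertion 1.

Consequently, $w=u-\tilde u$ solves (6) with a drift (10) satisfying
$$[t^{\alpha/2}V]\le(1+k)(e^{C\Lambda}-1)^k .$$
By Lemma 4, $w(t)=\int p_t(\cdot,y)\,d(\mu-\tilde\mu)(y)$. This gives the $L^1$ contraction, and hence uniqueness. With (13), it also gives assertion 2.

If the masses agree, we may replace $p_t(\cdot,y)$ by $p_t(\cdot,y)-p_t(\cdot,0)$ in this formula. Then (14) gives the $L^1$ part of assertion 3. The $L^\infty$ part follows because (8) on $[t/2,t]$ gives

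$$\|w(t)\|_\infty\le C(d,\alpha,\Lambda)\,t^{-d/2}\|w(t/2)\|_1. \tag{18}$$

**Existence.** Let $u_\varepsilon$ be the global solution with datum $G_\varepsilon*\mu$. By Lemma 1 and the $L^1$ bound, this datum is also its initial measure. For $\varepsilon'<\varepsilon$, (15) gives

$$u_\varepsilon(t)-u_{\varepsilon'}(t)=\iint\big(p_t(\cdot,y+\sqrt\varepsilon z)-p_t(\cdot,y+\sqrt{\varepsilon'}z)\big)\,G_1(z)\,dz\,d\mu(y).$$

Here $p_t$ depends on $\varepsilon,\varepsilon'$, but $N$ and $\gamma$ do not. By (14), the $L^1$ norm of this difference is at most $CNM(\varepsilon/t)^{\gamma/2}$.

By (18), $u_\varepsilon$ therefore converges in $L^1\cap L^\infty$, uniformly for $t\ge s$, for each $s>0$. By Lemma 1, the limit $u$ is a solution for positive times, and $\|u(t)\|_1\le M$.

For $\zeta\in C_c^1$, (13) and (15) applied to $u_\varepsilon$ give
$$\Big|\int\zeta\,u_\varepsilon(t)-\int\zeta\,(G_\varepsilon*\mu)\Big|\le C(d,\alpha,\Lambda)\,M\sqrt t\,\|\nabla\zeta\|_\infty .$$
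Letting $\varepsilon\to0$ and then $t\to0$ shows that $u$ has initial measure $\mu$. ∎

## 6. Proof of Theorem 4

Since $\partial_tu\in L^2(0,T;H^{-1})$, we have $u\in C([0,T];L^2)$ and the usual chain rule applies. By symmetry it suffices to bound $U=\operatorname{ess\,sup}u_+$. For $\lambda\ge0$, define

$$W(\lambda)=\sup_{0\le t\le T}\int_\Omega(u(t)-\lambda)_+\,dx .$$

The function $W$ is nonincreasing and vanishes for $\lambda\ge U$. It is convex, being a supremum of convex functions. So $\nu=-W'$ (right derivative) is nonnegative and nonincreasing, and $\int_0^\infty\nu\le M$. We show that $\nu$ satisfies the elliptic level-set inequality of Stampacchia [8]:

$$h\,\nu(\ell+h)\le CB\lambda\,g(2\lambda)\,\nu(\ell-h)^{1+k}\qquad\text{if }A\le\lambda\le\ell-h<\ell+h\le2\lambda. \tag{19}$$

Let $z=\min\{(u-\ell)_+,h\}$, and define
$$\Phi(s)=\frac1h\int_0^s\min\{(\sigma-\ell)_+,h\}\,d\sigma,\qquad E(t)=\int_\Omega\Phi(u(t)),\qquad m(t)=|\{u(t)>\ell\}|.$$
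Pointwise,

$$(u-\ell-\tfrac h2)_+\le\Phi(u)\le\min\big\{(u-\ell)_+,\ (u-\ell-h)_++\tfrac z2\big\}. \tag{20}$$

In particular, $\max E\ge W(\ell+\frac h2)$. If $\max E=0$, then $\nu(\ell+h)=0$ and (19) holds.

Suppose $\max E>0$. The function $E$ is absolutely continuous, $E(0)=0$, and for almost every $t$,

$$hE'\le-\|\nabla z\|_2^2+CB\lambda g(2\lambda)\,m^{\frac12-\frac1p}\|\nabla z\|_2 . \tag{21}$$

Here we used $\int_D|b|^2\le CB^2|D|^{1-2/p}$ for measurable sets $D$.

For every $\epsilon>0$, there is a time at which (21) holds, $E'>0$, and $E\ge\max E-\epsilon$. At this time, the Faber–Krahn inequality and (21) give

$$\|z\|_1\le Cm^{\frac12+\frac1d}\|\nabla z\|_2\le CB\lambda g(2\lambda)\,m^{1+k}.$$

At the same time $E\ge W(\ell+\frac h2)-\epsilon$. So (20) and the monotonicity of $\nu$ give

$$hm\le W(\ell-h)-E\le\tfrac32h\,\nu(\ell-h)+\epsilon,$$
$$\tfrac12\|z\|_1\ge E-W(\ell+h)\ge\tfrac12h\,\nu(\ell+h)-\epsilon .$$

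Combining these three inequalities and letting $\epsilon\to0$ proves (19).

Put $\nu_j=\nu((2-2^{-j})\lambda)$. By (19), $\nu_{j+1}\le C_22^jBg(2\lambda)\nu_j^{1+k}$. If $C_2Bg(2\lambda)\nu(\lambda)^k\le2^{-1/k}$, induction gives $\nu_j\le2^{-j/k}\nu_0$. Then $\nu(2\lambda)=0$, so $W(2\lambda)=0$ and $U\le2\lambda$.

Therefore $\nu(\lambda)\ge c\,(Bg(2\lambda))^{-1/k}$ whenever $A\le\lambda<U/2$. If $U>2A$, integration in $\lambda$ yields
$$\int_{2A}^U(Bg(s))^{-1/k}\,ds\le CM .$$
Since $J(2A)\le2$, we conclude in all cases that $J(U)\le C$. ∎
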